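\documentclass[reqno]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Jouhet's $m$-versions]{A short proof of the $m$-versions
of the Andrews-Gordon and G\"ollnitz-Gordon identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jouhet obtained $m$-versions of the Andrews-Gordon and generalized
G\"ollnitz-Gordon identities from the bilateral Bailey lemma. We prove both at
once by substituting one elementary expansion of $(t;q)_\infty$ into itself.
The only results quoted are the finite $q$-binomial theorem and the Jacobi
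triple product identity.
\end{abstract}

\maketitle

\section{Introduction}

The two Rogers-Ramanujan identities can be written as
\begin{equation}\label{rr}
\sum_{n\geq0}\frac{q^{n^2+mn}}{(1-q)\cdots(1-q^n)}
=\prod_{n\geq0}\frac{1}{(1-q^{5n+1+m})(1-q^{5n+4-m})},\qquad m=0,1.
\end{equation}
Garrett, Ismail and Stanton \cite{GIS} found extensions of \eqref{rr} to every
nonnegative integer $m$, now called $m$-versions. Jouhet \cite{J} then gave
$m$-versions of two classical families of multisum identities. The aim of this
note is to prove his theorem by a short direct computation.

Our notation follows \cite{GR}. Fix $q$ with $0<|q|<1$, and a square root
$q^{1/2}$. For $n\in\mathbb{Z}$, put
\[
(a)_\infty=(a;q)_\infty:=\prod_{j\geq0}(1-aq^j),\qquad
(a)_n:=\frac{(a)_\infty}{(aq^n)_\infty},
\]
and let $(a_1,a_2,a_3;q)_\infty$ be the product of the three $(a_i;q)_\infty$.
Note that $1/(q)_n=(q^{n+1})_\infty/(q)_\infty$ is bounded in $n$ and vanishes
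for $n<0$. For $N\in\mathbb{N}=\{0,1,\dots\}$, set
$\qbin{N}{j}:=(q)_N/((q)_j(q)_{N-j})$, which is $0$ unless $0\leq j\leq N$. We
shall need the finite $q$-binomial theorem and the Jacobi triple product
identity \cite[(II.4) and (II.28)]{GR}:
\begin{align}
\sum_{j=0}^N\qbin{N}{j}(-z)^jq^{\binom j2}&=(z)_N,\label{qbi}\\
\sum_{r\in\mathbb{Z}}(-z)^rq^{\binom r2}&=(q,z,q/z;q)_\infty\qquad(z\neq0).
\label{jtp}
\end{align}

Here is the main result of \cite{J}, where it is Theorem~2.3.

\begin{Theorem}[Jouhet]\label{main}
Let $k\geq1$ and $m\geq0$ be integers, and let $D$ be the set of integer
sequences $\bn=(n_1,\dots,n_k)$ with
$n_1\geq\dots\geq n_k\geq-\lfloor m/2\rfloor$. Then
\begin{multline}\label{ag}
\sum_{\bn\in D}\frac{q^{n_1^2+\dots+n_k^2+m(n_1+\dots+n_k)}}
{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}}
(-1)^{n_k}q^{\binom{n_k}2}\qbin{m+n_k}{m+2n_k}\\
=\frac{(q^{2k+1},q^{k(m+1)},q^{k(1-m)+1};q^{2k+1})_\infty}{(q)_\infty},
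\end{multline}
and
\begin{multline}\label{gg}
\sum_{\bn\in D}
\frac{q^{n_1^2/2+n_2^2+\dots+n_k^2+m(n_1/2+n_2+\dots+n_k)}(-q^{(m+1)/2})_{n_1}}
{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}}
(-1)^{n_k}q^{\binom{n_k}2}\qbin{m+n_k}{m+2n_k}\\
=\frac{(-q^{(m+1)/2})_\infty}{(q)_\infty}
(q^{2k},q^{(k-1/2)(m+1)},q^{k(1-m)+(m+1)/2};q^{2k})_\infty.
\end{multline}
\end{Theorem}

The proof in \cite{J} relies on the bilateral form \cite{BMS} of the Bailey
lemma \cite{Ba,A84}, and through it on the $q$-Pfaff-Saalsch\"utz summation. Two
limiting cases of that lemma are iterated, in a separate chain for each
identity, and the resulting finite identities are sent to their limits with
Tannery's theorem. Dousse, Jouhet and Konan \cite{DJK} later recovered
\eqref{ag} from a bilateral Bailey lattice. The closest elementary argument is
Bressoud's proof \cite{Br} of the Rogers-Ramanujan identities and their
multisum extension, developed further by Paule \cite{P} and by Chu and Wang
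\cite{CW}. It also builds a finite identity by a recursion on sums, and then
passes to the limit.

We start instead from the product side. A single expansion of $(t)_\infty$,
proved by a one-line telescoping, turns each term of the theta series into a
multisum. Adding up these multisums gives the theorem. No Bailey lemma is
quoted, there is no finite version to send to a limit, and \eqref{ag} and
\eqref{gg} are two values of $t$ in the same computation. The individual
ingredients are classical and are credited in Remark~\ref{credit}; the
simplification lies in drawing all the steps from one formula.

Section~2 contains the whole proof of Theorem~\ref{main}. In Section~3, the
same expansion gives two related results for which Bailey inversion and the
Bailey lattice had been used. Section~4 closes with some comments.

\section{An expansion and the proof of Theorem~\ref{main}}

For $j\in\mathbb{N}$, set
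\[
p_j(c,t):=q^{\binom j2}(c-t)(cq-t)\cdots(cq^{j-1}-t),
\qquad\text{so that}\qquad p_j(c,0)=c^jq^{j(j-1)}.
\]

\begin{Proposition}\label{prop}
For all $c,t\in\mathbb{C}$ and $k\geq1$,
\begin{equation}\label{exp}
(t)_\infty=\sum_{j_1\geq\dots\geq j_k\geq0}
\frac{p_{j_1}(c,t)\,p_{j_2}(c,0)\cdots p_{j_k}(c,0)}
{(q)_{j_1-j_2}\cdots(q)_{j_{k-1}-j_k}}\,
\frac{(cq^{j_k})_\infty}{(q)_{j_k}}.
\end{equation}
\end{Proposition}

\begin{proof}
Since $|p_j(c,t)|\leq|q|^{\binom j2}(|c|+|t|)^j$, the series converges
absolutely, and locally uniformly in $c$. Call it $f(c)$ when $k=1$. For
$j\geq1$ we have $p_j(c,t)=p_j(cq,t)+cq^{j-1}(1-q^j)p_{j-1}(cq,t)$, whence
\[
f(c)=\sum_{j\geq0}\frac{p_j(cq,t)}{(q)_j}
\Bigl((cq^j)_\infty+cq^j(cq^{j+1})_\infty\Bigr)
=\sum_{j\geq0}\frac{p_j(cq,t)}{(q)_j}(cq^{j+1})_\infty=f(cq).
\]
Being continuous at $0$, the function $f$ is constant. At $c=t$ only the term
$j=0$ survives, so the constant is $(t)_\infty$. This settles $k=1$.

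Now take $t=cq^L$ in that case, with $L\in\mathbb{N}$. As
$p_j(c,cq^L)=p_j(c,0)(q)_L/(q)_{L-j}$, we get
\begin{equation}\label{step}
\frac{(cq^L)_\infty}{(q)_L}
=\sum_{j=0}^L\frac{p_j(c,0)}{(q)_{L-j}}\,\frac{(cq^j)_\infty}{(q)_j}.
\end{equation}
Applied to the last factor of \eqref{exp}, this takes us from $k$ to $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps=0$ for \eqref{ag} and $\eps=1$ for \eqref{gg}. Write
$b=\eps q^{(m+1)/2}$, $\kappa=k-\eps/2$, $Q(n)=n(n+m)$, and
\[
w(\bn):=\frac{q^{(1-\eps/2)Q(n_1)+Q(n_2)+\dots+Q(n_k)}\,(-b)_{n_1}}
{(q)_{n_1-n_2}\cdots(q)_{n_{k-1}-n_k}},
\]
which is the fraction in the summand of \eqref{ag} or \eqref{gg}.

Fix $r\in\mathbb{Z}$, and choose $c=q^{m+2r+1}$, $t=-bq^r$ and $j_s=n_s-r$ in
\eqref{exp}. Then $(t)_\infty=(-b)_\infty/(-b)_r$ and
$(cq^{j_k})_\infty=(q)_\infty/(q)_{n_k+m+r}$, while
\[
p_{n-r}(c,0)=q^{Q(n)-Q(r)},\qquad
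p_{n-r}(c,t)=q^{(1-\eps/2)(Q(n)-Q(r))}\frac{(-b)_n}{(-b)_r}.
\]
(For $\eps=1$, use $c=t^2$, which gives $p_j(c,t)=q^{\binom j2}(-t)^j(t)_j$.
Also $(-b)_r$ is finite and nonzero, as no power of $q^{1/2}$ equals $-1$.)
Thus \eqref{exp} reads
\begin{equation}\label{term}
\frac{(-b)_\infty}{(q)_\infty}\,q^{\kappa Q(r)}
=\sum_{\bn\in D}\frac{w(\bn)}{(q)_{n_k-r}(q)_{n_k+m+r}}.
\end{equation}
The range may be taken to be $D$ for every $r$, because a nonzero term needs
$n_k\geq r$ and $n_k\geq-m-r$, hence $2n_k\geq-m$.

Multiply \eqref{term} by $(-1)^rq^{\binom r2}$ and sum over $r\in\mathbb{Z}$.
The sums can be exchanged, since $\sum_r|q|^{\binom r2}$ and $\sum_D|w(\bn)|$
are finite and $1/(q)_n$ is bounded. We obtain
\begin{equation}\label{sum}
\frac{(-b)_\infty}{(q)_\infty}\sum_{r\in\mathbb{Z}}
(-1)^rq^{\binom r2+\kappa Q(r)}
=\sum_{\bn\in D}w(\bn)\sum_{r\in\mathbb{Z}}
\frac{(-1)^rq^{\binom r2}}{(q)_{n_k-r}(q)_{n_k+m+r}}.
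\end{equation}
As $\binom r2+\kappa Q(r)=(2\kappa+1)\binom r2+\kappa(m+1)r$, the left-hand
side is, by \eqref{jtp}, the product in \eqref{ag} or \eqref{gg}. The inner sum
on the right is \eqref{qbi} with $r=n-j$: for $N\in\mathbb{N}$ and $n\geq-N$,
\begin{equation}\label{inner}
\sum_{r\in\mathbb{Z}}\frac{(-1)^rq^{\binom r2}}{(q)_{n-r}(q)_{N+r}}
=(-1)^nq^{\binom n2}\frac{(q^{1-n})_{N+n}}{(q)_{N+n}}
=(-1)^nq^{\binom n2}\qbin{N}{N+n},
\end{equation}
where the last two expressions both vanish if $n\geq1$. Taking $n=n_k$ and
$N=m+n_k$ completes the proof.
\end{proof}

\begin{Remark}\label{credit}
The case $k=1$ of \eqref{exp} is the ${}_1\phi_1$ summation
\cite[(II.5)]{GR}. Its terminating case \eqref{step} is the identity on which
Bressoud \cite{Br} builds, and is the kernel of the simplest case of the Bailey
lemma. For $t=0$, \eqref{exp} is the known expansion that sorts partitions by
their successive Durfee squares, an idea of Andrews \cite{A79}. The exchange of
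sums in \eqref{sum} is the one behind Bailey's transform \cite{Ba}. Finally,
\eqref{inner} is the evaluation that gives the shifted Bailey pair of
\cite[Proposition~2.1]{J}, traced there to \cite{ASW}.
\end{Remark}

\section{Two further applications}

This section is not needed for Theorem~\ref{main}. We keep the notation of its
proof. The first result comes from summing \eqref{term} against another
sequence. For $\eps=0$ it is \cite[Theorem~2.8]{J}, proved there by Bailey
inversion. For $\eps=1$ it is the corresponding companion of \eqref{gg}, which
was not reached in \cite{J}.

\begin{Corollary}
For $k\geq2$, $m\in\mathbb{N}$ and $\eps\in\{0,1\}$,
\begin{multline}\label{inv}
\sum_{n_1\geq\dots\geq n_{k-1}\geq0}w(n_1,\dots,n_{k-1},0)
=\frac{(-b)_\infty}{(q)_\infty}\sum_{j=0}^m\qbin{m}{j}q^{\kappa j(j-m)}\\
\times(q^{2\kappa+1},q^{\kappa(m-2j+1)},q^{\kappa(1-m+2j)+1};
q^{2\kappa+1})_\infty.
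\end{multline}
\end{Corollary}

\begin{proof}
Multiply \eqref{term} by
\begin{equation}\label{ar}
a_r:=(-1)^rq^{\binom r2}(q^r)_m
=\sum_{j=0}^m\qbin{m}{j}(-1)^{r+j}q^{\binom{r+j}2},
\end{equation}
where the equality is \eqref{qbi}, and sum over $r$. Put $s=r+j$, so that
$Q(r)=s(s+m-2j)+j(j-m)$. By \eqref{jtp}, the left-hand side becomes the
right-hand side of \eqref{inv}. It remains to see that
\[
\sum_{r=-m-n}^{n}\frac{a_r}{(q)_{n-r}(q)_{n+m+r}}=\delta_{n,0}.
\]
For $n\geq1$, insert the sum in \eqref{ar}: each $j$ contributes $0$, by
\eqref{inner} with $(n+j,n+m-j)$ in place of $(n,N)$. For $n\leq0$, note that
$a_r=0$ when $-m<r\leq0$. The only term left is that with $n=0$ and $r=-m$,
and it equals $a_{-m}/(q)_m=1$.
\end{proof}

The second result is the extension of \eqref{ag} obtained in \cite{DJK} from
the bilateral Bailey lattice.

\begin{Corollary}[Dousse, Jouhet and Konan]
Let $\eps=0$ and $0\leq i\leq k$. Then
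\begin{multline*}
\sum_{\bn\in D}q^{-n_1-\dots-n_i}\,w(\bn)
(-1)^{n_k}q^{\binom{n_k}2}\qbin{m+n_k}{m+2n_k}\\
=\sum_{l=0}^iq^{ml}\,
\frac{(q^{2k+1},q^{k(m+1)-i+2l},q^{k(1-m)+i-2l+1};q^{2k+1})_\infty}{(q)_\infty}.
\end{multline*}
\end{Corollary}

\begin{proof}
Let $S_i$ be the sum in \eqref{exp} at $t=0$, with an extra factor
$q^{-j_1-\dots-j_i}$; thus $S_0=1$. By \eqref{step}, $S_i$ does not depend on
$k\geq\max(i,1)$. For $i\geq1$, compute it with $k=i$, and split
\[
(cq^{j_i})_\infty=(cq^{j_i-1})_\infty+cq^{j_i-1}(cq^{j_i})_\infty.
\]
Since $q^{-j}p_j(c,0)=p_j(c/q,0)$, the first part gives \eqref{exp} with $c/q$
in place of $c$. Hence $S_i=1+(c/q)S_{i-1}$, and $S_i=\sum_{l=0}^i(c/q)^l$. The
substitution that led to \eqref{term} now gives
\[
\frac{q^{kQ(r)-ir}}{(q)_\infty}\sum_{l=0}^iq^{(m+2r)l}
=\sum_{\bn\in D}\frac{q^{-n_1-\dots-n_i}\,w(\bn)}{(q)_{n_k-r}(q)_{n_k+m+r}}.
\]
Multiply by $(-1)^rq^{\binom r2}$, sum over $r$, and apply \eqref{jtp} and
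\eqref{inner}.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{main} goes through when $(-1)^r$ is replaced by
$(-z)^r$, $z\neq0$. The inner sum in \eqref{sum} is then
$(-z)^{n_k}q^{\binom{n_k}2}(q^{1-n_k}/z)_{m+2n_k}/(q)_{m+2n_k}$, and the theta
series still factors. For $\eps=0$, the cases $m=0$ and $m=1$ of this extension
can be found in \cite{Br} and \cite{LS} respectively.

We have not treated the change of base and the well-poised results of
\cite[Sections~3 and~4]{J}. Their proofs there use a quadratic transformation
and Jackson's ${}_8\phi_7$ summation, and we do not claim to simplify them.

\end{document}
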